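# Parameter fixing and the fate of the first-order chiral transition in the quark-meson model with vacuum fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the parameter fixing of the quark-meson model in extended mean-field approximation controls inhomogeneous phases, without a Ginzburg-Landau expansion and for any pion mass. For a given homogeneous potential, the scheme enters only through the constant $\delta=\lambda/g^4-2/g^2$. We derive an exact sum rule which relates the static sigma two-point function to the homogeneous potential. For $\delta\ge0$ it shows that only the largest solution of the gap equation can be stable. Every first-order chiral transition then lies inside an inhomogeneous phase, which extends at least to the spinodal of the large-mass solution. This holds at every cutoff and in the renormalized limit. It also holds in the Nambu–Jona-Lasinio model, where the covering had been observed numerically. If the pole mass is fitted in the chiral limit, the threshold $\delta=0$ corresponds to a sigma mass of twice the constituent quark mass. The threshold is sharp for the instability we find. We also obtain the exact energy of a domain wall and characterize all schemes which have a renormalized limit.

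## I. INTRODUCTION

Mean-field models of dense quark matter commonly predict a first-order chiral transition which ends at a critical point (CP). If the order parameter may vary in space, an inhomogeneous phase can take its place [1]. The quark-meson (QM) model is well suited to study this competition because it is renormalizable. However, in the extended mean-field approximation (eMFA), which includes the Dirac sea, the outcome depends on how the parameters are fixed.

This dependence was analyzed by Carignano, Buballa and Elkamhawy [2], building on Ref. [3]. They compared a fit to the renormalized pion decay constant and the sigma pole mass (RP scheme) with a fit to the bare decay constant and the curvature mass (BC scheme). The two gave similar homogeneous phase diagrams but very different inhomogeneous ones. In the chiral limit, the three lowest Ginzburg-Landau (GL) coefficients were all finite at infinite cutoff only in the RP scheme. In that scheme the CP coincides with the Lifshitz point if $m_\sigma=2M_v$, where $M_v$ is the vacuum constituent quark mass. The same coincidence occurs in the Nambu–Jona-Lasinio (NJL) model [4]. It was later extended to nonzero pion masses in both models [5, 6]. On-shell renormalization was carried out for the chiral density wave in Ref. [7], and the renormalization of the kinetic term was studied further in Ref. [8].

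These analytic results on the phase structure concern the vicinity of the CP. Further down the first-order line the quark mass jumps by a finite amount, and the GL expansion has no small parameter. That the inhomogeneous phase covers the entire line has been found numerically for particular parameters, in the NJL model [5, 9] and in the QM model [3, 6]. The recent stability diagrams of Refs. [10, 11] are numerical as well. We are not aware of a general derivation.

The aim of this work is to give one, and to identify the schemes for which it applies. The deciding quantity is

$$\delta=\frac{\lambda}{g^4}-\frac{2}{g^2},\tag{1}$$

whose vanishing is the condition found in Ref. [3] for the two points to coincide. We show that its sign matters along the whole first-order line. For $\delta\ge0$, two homogeneous phases never coexist in equilibrium, at any temperature, chemical potential or pion mass.

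In Sect. II we set up the model. In Sect. III we determine which schemes have a renormalized limit and calculate $\delta$. The sum rule and its consequences are derived in Sect. IV, and domain walls are treated in Sect. V. We compare the schemes in Sect. VI and conclude in Sect. VII.

## II. EXTENDED MEAN-FIELD APPROACH

We consider the two-flavor QM model with Yukawa coupling $g$ and meson potential $\frac\lambda4(\sigma^2+\vec\pi^2-v^2)^2-c\sigma$. In terms of the static field $\phi=(\phi_0,\vec\phi\,)=g(\sigma,\vec\pi)$, the thermodynamic potential is, up to a constant,

$$\Omega[\phi]=\Omega_{\rm sea}+\Omega_{\rm med}+\Big\langle \frac B4|\nabla\phi|^2+\frac A4|\phi|^4+\frac C2|\phi|^2-h\phi_0\Big\rangle .\tag{2}$$

The brackets denote the spatial average, and

$$A=\frac{\lambda}{g^4},\qquad B=\frac2{g^2},\qquad C=-\frac{\lambda v^2}{g^2},\qquad h=\frac cg\ge0 .$$

Thus $\delta=A-B$. We also write $N=N_fN_c$ and $\kappa=N/4\pi^2$.

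The quark terms depend on the Hamiltonian $H=-i\boldsymbol\alpha\cdot\nabla+\beta_a\phi_a$, with $\beta_a=(\gamma^0,i\gamma^0\gamma_5\vec\tau)$. Its square is

$$H^2=-\nabla^2+|\phi|^2+S,\qquad S=-i\alpha_i\beta_a\,\partial_i\phi_a ,\tag{3}$$

where ${\rm tr}\,S=0$ and ${\rm tr}\,S^2=4N|\nabla\phi|^2$. The medium part $\Omega_{\rm med}$ is finite and independent of the model parameters. For the Dirac sea we use the Pauli-Villars regularization of Refs. [2, 9],

$$\Omega_{\rm sea}=-\frac1{2V}{\rm Tr}\sum_{j=0}^3c_j\sqrt{H^2+j\Lambda^2},\qquad c_j=\{1,-3,3,-1\}.\tag{4}$$

To show that a homogeneous state is not the ground state, it suffices to find a better scalar field $\phi=(M(z),\vec0\,)$. For such fields the transverse momenta can be integrated out, as noticed by Nickel [9]. The matrix $-i\alpha_3\gamma^0$ has eigenvalues $\pm1$, each $2N$ times. Therefore

$$\Omega_q\equiv\Omega_{\rm sea}+\Omega_{\rm med}=\frac1{2L}\sum_\pm{\rm Tr}\,F(K_\pm),\qquad K_\pm=-\partial_z^2+M^2\pm M',\tag{5}$$

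where $L$ is the length of the system, $F(s)=\frac N{2\pi}\int_s^\infty ds'f(s')$, and

$$f(E^2)=-\sum_jc_j\sqrt{E^2+j\Lambda^2}-T\sum_\pm\ln\big(1+e^{-(E\pm\mu)/T}\big).$$

For $T>0$ the function $F$ is smooth. For $T=0$ and $\mu>0$, its derivative is Lipschitz continuous with a kink at $s=\mu^2$. It decays like $s^{-3/2}$.

For constant $M\ge0$ we use $x=M^2$ as the variable. The homogeneous potential is then

$$W(x)=W_q(x)+\frac A4x^2+\frac C2x-h\sqrt x,\qquad W_q(x)=\int\frac{dp}{2\pi}F(p^2+x).\tag{6}$$

A solution of the gap equation is a mass $M>0$ with $W'(M^2)=0$, or $M=0$ if $h=0$. The vacuum solution is $M_v>0$, and we set $x_v=M_v^2$.

For $A\ge0$, both the vacuum and the medium part of $W$ increase beyond $x_v$, so all solutions obey $M\le M_v$. At large cutoffs $A$ becomes negative and $W$ is unbounded from below, a known artifact of the eMFA [3, 6]. As in those works, we then disregard the runaway at large fields. In both cases, the homogeneous ground state means the minimum of $W$ on $[0,x_v]$. A point $(T,\mu)$ belongs to the *inhomogeneous phase* if some periodic field with $|\phi|\le M_v$ has a strictly lower $\Omega$ than this minimum.

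## III. PARAMETER FIXING PRESCRIPTIONS

We first isolate the cutoff dependence for an arbitrary smooth periodic field in three dimensions, at fixed $M_v$. In proper-time form,

$$\Omega_{\rm sea}=\frac\kappa2\int_0^\infty\frac{dt}{t^3}\big(1-e^{-t\Lambda^2}\big)^3\,\mathcal K(t),\qquad \mathcal K(t)=\frac{(4\pi t)^{3/2}}{4NV}{\rm Tr}\,e^{-tH^2}.\tag{7}$$

With $w=|\phi|^2-x_v$, the standard heat-kernel expansion [12] applied to Eq. (3) gives

$$\mathcal K(t)=e^{-tx_v}\Big[1-t\langle w\rangle+\frac{t^2}2\big\langle w^2+|\nabla\phi|^2\big\rangle\Big]+R(t),$$

where $R=O(t^3)$ for $t\to0$. For $t\to\infty$ we have $R=O(t^{3/2})$, because the trace decreases with $t$.

The explicit terms produce the loop integrals $L_1$ and $\ell\equiv L_2(0)$ of the Appendix. Eliminating $C$ with the vacuum gap equation, $Ax_v+C-L_1=h/M_v$, we obtain

$$\begin{aligned}\Omega[\phi]-\Omega_{\rm vac}={}&\Big\langle\frac a4w^2+\frac b4|\nabla\phi|^2+\frac h{2M_v}|\phi-\phi_v|^2\Big\rangle\\&+\frac\kappa2\int_0^\infty\frac{dt}{t^3}\big(1-e^{-t\Lambda^2}\big)^3R(t)+\Omega_{\rm med}.\end{aligned}\tag{8}$$

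Here $\phi_v=(M_v,\vec0\,)$, $\Omega_{\rm vac}$ is the constant vacuum energy, and

$$a=A-\ell,\qquad b=B-\ell,\qquad \delta=a-b .$$

The integral in Eq. (8) contains no model parameters and converges for $\Lambda\to\infty$, with an error $O(\Lambda^{-2})$. The three functionals in the first line are linearly independent. We conclude:

**(I)** *A scheme has a renormalized limit for homogeneous fields if and only if $a$ and $h$ converge. It has one for all smooth periodic fields if and only if $\delta$ converges as well. Two schemes with the same homogeneous potential differ exactly by $\Omega_1-\Omega_2=\frac14(\delta_2-\delta_1)\langle|\nabla\phi|^2\rangle$.*

This is the usual counterterm structure, and it extends the GL argument of Ref. [2] to the full functional. The cutoff-dependent part of the proper-time weight decays like $e^{-t\Lambda^2}$. The limit therefore commutes with derivatives with respect to the field amplitude, so the identities derived below also hold in the renormalized model.

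To express $\delta$ through observables we use the vacuum propagators of Ref. [6]. With $I(s)=B-{\rm Re}\,L_2(s)$ their real parts read

$$\frac{D_\sigma^{-1}(s)}{g^2}=\frac{s-4x_v}{2}I(s)-2\delta x_v-\frac h{M_v},\qquad \frac{D_\pi^{-1}(s)}{g^2}=\frac s2I(s)-\frac h{M_v}.$$

In terms of the pole masses this gives

$$4M_v^2\,\delta=(m_\sigma^2-4M_v^2)\,I(m_\sigma^2)-m_\pi^2\,I(m_\pi^2).\tag{9}$$

In the chiral limit the renormalized decay constant satisfies $b=2f_{\pi,\rm ren}^2/x_v$, and the curvature mass satisfies $m_{\sigma,c}^2=4x_va/B$ [2]. We define $b_0=2f_\pi^2/x_v$, $r=m_\sigma/2M_v$ and $d={\rm Re}\,L_2(m_\sigma^2)-\ell$. The four schemes of Ref. [2], with renormalized (R) or bare (B) decay constant and pole (P) or curvature (C) mass, then yield:

| Scheme | $a$ | $\delta$ |
|---|---|---|
| RP | $r^2b_0-(r^2-1)d$ | $(r^2-1)(b_0-d)$ |
| BC | $r^2b_0$ | $(r^2-1)b_0+\ell$ |
| BP | $r^2(b_0-\ell)-(r^2-1)d$ | $(r^2-1)(b_0-\ell-d)$ |
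| RC | $r^2(b_0+\ell)$ | $(r^2-1)b_0+r^2\ell$ |

Since $d$ stays finite and $\ell\to-\infty$, only RP meets all conditions of (I). The relation between $\lambda/g^4$ in the RP and BC schemes is printed in Ref. [2] with the opposite sign of the term $(r^2-1)d$. The sign given here follows from the expressions for $g^2$ and $\lambda$ in that paper.

Before looking for instabilities in matter, we check that the vacuum has none when $A,B\ge0$. So far this had been verified for small fluctuations [6]. In any orthonormal basis, convexity gives ${\rm Tr}\,e^{-tH^2}\ge\sum_ne^{-t\langle n|H^2|n\rangle}$. For plane waves the diagonal elements are $\mathbf p^2+\bar x$ with $\bar x=\langle|\phi|^2\rangle$, because $S$ is a total derivative. Hence $\mathcal K(t)\ge e^{-t\bar x}$. Using also $\langle|\phi|^4\rangle\ge\bar x^2$ and $\langle\phi_0\rangle\le\sqrt{\bar x}$, we find

$$\Omega[\phi]\ge W(\bar x)+\frac B4\langle|\nabla\phi|^2\rangle\ge W(x_v)\qquad(T=\mu=0).\tag{10}$$

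The last step uses the convexity of the vacuum potential, Eq. (A2). The homogeneous vacuum is thus the global minimum among all periodic fields.

## IV. SUM RULE AND STABILITY OF HOMOGENEOUS PHASES

Let $M_1$ solve the gap equation at given $T$ and $\mu$, and let $x_1=M_1^2$. For $M(z)=M_1+\eta(z)$ with $\eta=\epsilon\cos qz$, we define the static two-point function by

$$\Omega=W(x_1)+\frac{\epsilon^2}4\,\Gamma(q)+o(\epsilon^2).$$

The solution is unstable if $\Gamma(q)<0$ for some $q>0$.

In Eq. (5) the operator $-\partial_z^2+x_1$, with eigenvalues $e_p=p^2+x_1$, is perturbed by $u_\pm=2M_1\eta+\eta^2\pm\eta'$. Second-order perturbation theory gives

$$\frac1L{\rm Tr}\,F(K_\pm)=W_q(x_1)+\langle u_\pm\rangle W_q'(x_1)+\frac{\langle u_\pm^2\rangle}2\int\frac{dp}{2\pi}\frac{F'(e_{p+q})-F'(e_p)}{e_{p+q}-e_p}+o(\epsilon^2).$$

At $T=0$ this expansion holds for every Bloch momentum at which no unperturbed eigenvalue equals $\mu^2$, that is, almost everywhere. It can be integrated because the difference quotients are bounded.

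The difference quotient equals

$$\int_0^1d\alpha\,F''\big((p+\alpha q)^2+x_1+\alpha(1-\alpha)q^2\big).$$

After a shift of $p$, its integral is expressed through $W_q''$. Since $\langle u_\pm\rangle=\epsilon^2/2$ and $\langle u_\pm^2\rangle=(q^2+4x_1)\epsilon^2/2+o(\epsilon^2)$, the quark contribution to $\Gamma$ is $\mathcal D[W_q]$, where

$$\mathcal D[G]\equiv2G'(x_1)+(q^2+4x_1)\int_0^1d\alpha\,G''\big(x_1+\alpha(1-\alpha)q^2\big).$$

The mesonic terms can be brought into the same form. They contribute

$$\frac B2q^2+3Ax_1+C=\mathcal D\Big[\frac A4x^2+\frac C2x\Big]-\frac\delta2q^2 .$$

The symmetry-breaking term is linear in the field and does not contribute. We may nevertheless include it, since

$$\int_0^1\frac{d\alpha}{[x_1+\alpha(1-\alpha)q^2]^{3/2}}=\frac4{M_1(q^2+4x_1)}$$

implies $\mathcal D[\sqrt x\,]=0$. Altogether,

$$\Gamma(q)=2W'(x_1)+(q^2+4x_1)\int_0^1d\alpha\,W''\big(x_1+\alpha(1-\alpha)q^2\big)-\frac\delta2q^2 .\tag{11}$$

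This is the static propagator of Refs. [5, 6], rewritten so that only $W$ and $\delta$ appear. The first term vanishes by the gap equation unless $M_1=0$.

The key step is that Eq. (11) can be inverted. Take any $M_2>M_1$, and set $x_2=M_2^2$ and $k=\sqrt{x_2-x_1}$. For a function of $q$, we denote by an overline the average $\frac2\pi\int_0^{\pi/2}d\theta$ with $q=2k\sin\theta$. Substituting $\alpha=(1-\cos\vartheta)/2$, we have

$$\overline{q^2\int_0^1d\alpha\,W''}=\frac{8k^2}\pi\int_0^{\pi/2}\!\sin\theta\,d\theta\int_0^{\pi/2}\!d\vartheta\;n\,W''(x_1+k^2n^2),\qquad n=\sin\theta\sin\vartheta .$$

This is an integral over one octant of the unit sphere, and $n$ is a Cartesian coordinate. The area element projects to $\frac\pi2dn$ on $[0,1]$, so that

$$\overline{q^2\int_0^1d\alpha\,W''}=4k^2\int_0^1dn\,n\,W''(x_1+k^2n^2)=2W'(x_2)-2W'(x_1).\tag{12}$$

We now multiply Eq. (11) by $q^2/(q^2+4x_1)$ and average. For $M_1>0$ we have $W'(x_1)=0$. For $M_1=0$ the multiplier is one, and the two terms with $W'(0)$ cancel. The term with $\delta$ is evaluated using $\overline{q^2}=2k^2$ and $\overline{(q^2+4x_1)^{-1}}=1/(4M_1M_2)$. We arrive at the sum rule

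$$\boxed{\;\frac2\pi\int_0^{2k}\frac{dq}{\sqrt{4k^2-q^2}}\;\frac{q^2\,\Gamma(q)}{q^2+4M_1^2}=2W'(M_2^2)-\delta\,\frac{(M_2-M_1)^2(M_2+2M_1)}{M_2}\;}\tag{13}$$

It holds for every $M_2>M_1$, with no assumption that the two masses are close.

The weight on the left is positive. Hence, for either sign of $\delta$, the solution $M_1$ is unstable whenever the right-hand side is negative for some $M_2$.

Now let $\delta\ge0$, and let $M_2$ be a second solution of the gap equation. Then the right-hand side is nonpositive. Suppose that $\Gamma\ge0$ on $(0,2k)$. By continuity, Eq. (13) forces $\Gamma\equiv0$ on this interval, and $\delta=0$. Applying Eq. (13) again with any mass between $M_1$ and $M_2$ then shows that $W'\equiv0$ on $(x_1,x_2)$. We have proved:

**(II)** *Let $\delta\ge0$, and let $0\le M_1<M_2$ be two solutions of the gap equation, with $W$ not constant between them. Then the solution $M_1$ is unstable against a scalar modulation with wave number $0<q<2\sqrt{M_2^2-M_1^2}$.*

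At a first-order transition, two homogeneous ground states $M_1<M_2$ are separated by a barrier. By (II), the field $M_1+\epsilon\cos qz$ has a strictly lower $\Omega$ than both for suitable $q$ and small $\epsilon$. The value of $\Omega$ on this fixed field and the minimum of $W$ are continuous in $T$ and $\mu$, so the inequality persists in a neighborhood. The same argument applies wherever $M_1$ is the homogeneous ground state and $M_2$ still exists as a solution. This is our main result:

**(III)** *For $\delta\ge0$, every first-order transition of the homogeneous analysis lies in the interior of the inhomogeneous phase. On the small-mass side of the transition, this phase extends at least up to the spinodal at which the large-mass solution disappears. This holds for every $h\ge0$, at every cutoff and in the renormalized limit.*

The instability is distinct from the vacuum instability at large wave numbers found in Ref. [3]. For $A,B\ge0$ the latter is absent by Eq. (10). For other cutoffs, note that (II) involves only $q<2M_v$. In vacuum, Eq. (11) can be written as

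$$\Gamma=(q^2+4x_v)\int_0^1d\alpha\,\Big(W''-\frac\delta2\Big)+2\delta x_v .$$

For $q\le2M_v$ the argument of $W''$ lies in $[x_v,2x_v]$, where Eq. (A2) gives $2W''-\delta\ge b-\kappa\ln2$. For $M_v=300$ MeV and $f_\pi=88$ MeV one has $b\simeq1.13\,\kappa$ in the RP scheme, so the vacuum is stable at all these wave numbers.

The condition $\delta\ge0$ in (II) cannot be weakened if there is a CP at $T>0$. Expanding Eq. (11),

$$\Gamma(q)-\Gamma(0)=q^2\Big[W''(x_1)+\frac23x_1W'''(x_1)-\frac\delta2\Big]+O(q^4).$$

At a tricritical point $x_1=W''=0$, and at a critical endpoint $W''=W'''=0$. In both cases the bracket equals $-\delta/2$, as known from the GL analysis [3, 6]. For $\delta<0$ there is thus a fixed $q_0>0$ such that, near the CP, every local minimum of $W$ has $\Gamma(q)>0$ for $0<q<q_0$. Since $2k\to0$ at the CP, the conclusion of (II) fails on the adjacent part of the first-order line.

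## V. DOMAIN WALLS

On the large-mass side of the transition, (III) provides a neighborhood of unspecified size. An explicit criterion follows from the energy of a single wall. For $0<M_1<M_2$ and $k$ as above, we take the kink-antikink profile of the Gross-Neveu model [13, 14],

$$M(z)=M_2+k\big[\tanh(kz-\zeta)-\tanh(kz+\zeta)\big],\qquad\tanh2\zeta=\frac k{M_2}.\tag{14}$$

It obeys $|M|\le M_2$ and is the dilute limit of the crystals studied in Refs. [6, 9]. We use it only as a trial field, so $M_1$ is a free parameter.

The addition theorem for $\tanh$ gives

$$M^2\pm M'=x_2-2k^2\,{\rm sech}^2(kz\pm\zeta).$$

Each $K_\pm$ is therefore reflectionless, with one bound state at $x_1$ and transmission amplitude $(p+ik)/(p-ik)$. Relative to the constant background $M_2$, the quark energy per unit area is

$$\mathcal E_q=F(x_1)-\frac1\pi\int_{-\infty}^\infty dp\,\frac k{p^2+k^2}F(p^2+x_2)=-4\int_0^kdy\,W_q'(x_1+y^2).\tag{15}$$

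To verify the second equality, insert Eq. (6). The right-hand side becomes $-\frac1\pi\int F'(x_1+y^2+p^2)\,dy\,dp$ over the strip $|y|<k$. In polar coordinates the radial integral is $\frac12[F(x_1+k^2/\cos^2\theta)-F(x_1)]$, and the substitution $p=k\tan\theta$ gives the middle expression.

The mesonic terms follow from

$$\int dz\,(M^2-x_2)=-4k,\qquad\int dz\,(M^4+M'^2-x_2^2)=-8x_2k+\frac{16}3k^3,\qquad\int dz\,(M-M_2)=-4\zeta .$$

These equal $-4\int_0^kdy\,G'(x_1+y^2)$ for $G=x$, $x^2$ and $\sqrt x$, respectively, where we used $\sinh2\zeta=k/M_1$. Writing $B=A-\delta$ and integrating by parts, we find the total energy

$$\begin{aligned}\mathcal E&=-4\int_0^kdy\,W'(x_1+y^2)-\frac\delta4\int dz\,M'^2\\&=\frac2k\big[W(x_1)-W(x_2)\big]-2\int_0^kdy\,\frac{W(x_1+y^2)-W(x_1)}{y^2}-\frac\delta4\int dz\,M'^2 .\end{aligned}\tag{16}$$

If $\mathcal E<0$, the constant field $M_2$ is not the ground state. When $M_1$ and $M_2$ are the two minima at a first-order transition, the first term vanishes and the second is strictly negative. For $\delta\ge0$ this shows independently that the transition is preempted. The barrier that makes the homogeneous transition first order is precisely what makes the wall energy negative.

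For $h=0$ and $M_1=0$ we use the single kink $M_2\tanh(M_2z)$. Only one of the operators $K_\pm$ is then nontrivial, and

$$\mathcal E_{\rm kink}=-2\int_0^{M_2}dy\,W'(y^2)-\frac\delta3M_2^3 .\tag{17}$$

These formulas also give information for $\delta<0$. In the renormalized chiral limit at $T=0$,

$$2W'(x)=(a+\kappa)(x-x_v)-\kappa x\ln\frac x{x_v}+2\kappa\,\theta(\mu^2-x)\Big[\mu\sqrt{\mu^2-x}-x\,{\rm arcosh}\frac\mu{\sqrt x}\Big].$$

Let $a>0$ and $\mu\le M_v$. Then $W''$ increases on $(0,\mu^2)$ and is positive on $(\mu^2,x_v)$, so the only competing minima are $0$ and $x_v$. Integration gives the transition point and the kink energy,

$$\mu_c^4=\frac38\Big(1+\frac{2a}\kappa\Big)M_v^4,\qquad\mathcal E_{\rm kink}=\frac{M_v^3}3\Big(2a-\delta+\frac43\kappa\Big)-\frac\pi3\kappa\mu^3 .$$

The first expression is valid for $a\le5\kappa/6$, where $\mu_c\le M_v$. The kink preempts the transition if

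$$\frac\delta\kappa>\frac{2a}\kappa+\frac43-\pi\Big[\frac38\Big(1+\frac{2a}\kappa\Big)\Big]^{3/4}.\tag{18}$$

The right-hand side is convex in $a$. It is about $-0.17$ at $a=0$ and equals $3-\pi$ at $a=5\kappa/6$. In this range of $a$, the $T=0$ transition is therefore preempted for all $\delta>-(\pi-3)\kappa$.

## VI. COMPARISON OF THE SCHEMES

In the RP scheme and in the chiral limit, Eq. (9) gives $\delta=(r^2-1)I(m_\sigma^2)$. Thus $\delta=0$ for $m_\sigma=2M_v$ at every cutoff. More generally, $\delta$ has the sign of $m_\sigma-2M_v$ wherever $I(m_\sigma^2)>0$. As shown in the Appendix, this includes

- $m_\sigma\le2M_v$ at any cutoff,
- $m_\sigma^2\le4M_v^2+\frac45\Lambda^2$ at cutoffs with $g^2>0$,
- $m_\sigma^2\le8M_v^2$ in the renormalized limit.

In these ranges, $m_\sigma\ge2M_v$ guarantees that the entire first-order line is covered.

If the parameters are fixed in the chiral limit and $c$ is switched on afterwards, as in Ref. [6], $\delta$ does not change. The result then holds for every pion mass. If instead the pole masses are fitted at the physical point, Eq. (9) moves the threshold to

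$$m_\sigma^2=4M_v^2+m_\pi^2\,\frac{I(m_\pi^2)}{I(m_\sigma^2)} .$$

The choice $m_\sigma=2M_v$ at the physical point, made in Ref. [7], has slightly negative $\delta$.

In the BC scheme, $\delta\ge0$ requires $r^2\ge1+|\ell|/b_0$. For any fixed $m_\sigma$ this fails at large cutoff. At $m_\sigma=2M_v$ the two schemes have the same homogeneous potential, and (I) gives

$$\Omega_{\rm BC}-\Omega_{\rm RP}=\frac{|\ell|}4\langle|\nabla\phi|^2\rangle .$$

In fact, the instability of the restored phase disappears altogether. For $h=M_1=0$, Eq. (11) reads $\Gamma(q)=\Gamma(0)+q^2\big(B/2+\int_0^1d\alpha\,W_q''\big)$. With Eq. (A4),

$$\Gamma(q)\ge\Gamma(0)+\frac{q^2}2\Big[B-\kappa\ln\Big(1+\frac{32(\mu^2+\pi^2T^2/3)}{3\Lambda^2}\Big)\Big].\tag{19}$$

In the BC scheme $B=b_0$ is independent of the cutoff. For $b_0\simeq1.13\,\kappa$ the bracket is positive once $\Lambda\ge2.3\sqrt{\mu^2+\pi^2T^2/3}$. A restored phase that is stable against homogeneous fluctuations is then stable at all wave numbers. This agrees with the disappearance of the inhomogeneous phase seen numerically in Ref. [2].

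Finally, the bosonized NJL model with coupling $G$ and current quark mass $m$ is the case

$$A=B=0,\qquad C=\frac1{2G},\qquad h=\frac m{2G}$$

of Eq. (2). It has $\delta=0$, so (II) and (III) hold for all $G$ and $m\ge0$. Their derivation used only the form of Eq. (5) and the regularity and decay of $F$. They therefore apply equally to proper-time regularization, whether or not the medium part is regularized. A sharp momentum cutoff is not of this form, so there is no conflict with the regulator dependence reported in Ref. [10].

## VII. CONCLUSIONS

We have shown that the dependence of inhomogeneous phases on the parameter fixing, found in Ref. [2], reduces to the single constant $\delta$ once the homogeneous potential is given. Its convergence decides whether the renormalized limit extends to arbitrary periodic fields. Its sign decides whether the smaller of two solutions of the gap equation is necessarily unstable.

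The central identity is the sum rule (13). For $\delta\ge0$ it places every first-order chiral transition inside an inhomogeneous phase, which reaches at least to the spinodal of the large-mass solution. The earlier GL statement about a single point is thereby extended to the whole first-order line, for any pion mass, in both the QM and the NJL model. The wall energy (16) gives a second derivation of the preemption and an explicit criterion on the other side of the line.

Our arguments exclude the homogeneous states but do not determine the shape of the ground state. For $\delta<0$ we have given sufficient conditions for an inhomogeneous phase, but we have not shown that any part of the first-order line survives against fields of finite amplitude. At cutoffs where the potential is unbounded, the results compare fields with $|\phi|\le M_v$. Mesonic fluctuations are not included, and it remains open whether a relation like Eq. (13) holds in their presence.

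## APPENDIX: REGULARIZED LOOP FUNCTIONS

With $x_j=x_v+j\Lambda^2$, the vacuum loop functions are [2]

$$L_1=\kappa\sum_jc_jx_j\ln x_j,\qquad{\rm Re}\,L_2(s)=-\kappa\int_0^1d\alpha\,J\big(x_v-\alpha(1-\alpha)s\big),$$

where

$$J(x)=\ln\left|\frac{(x+\Lambda^2)^3(x+3\Lambda^2)}{x\,(x+2\Lambda^2)^3}\right| .\tag{A1}$$

In particular $\ell=-\kappa J(x_v)$. For $x>0$ one has $J(x)=\int_0^\infty\frac{dt}t(1-e^{-t\Lambda^2})^3e^{-tx}$. Together with Eq. (7), this gives in vacuum

$$2W''(x)=A+\kappa J(x)+\frac h{2x^{3/2}},\qquad J>0,\qquad0<-J'(x)\le\frac1x .\tag{A2}$$

Hence $J(x)+\ln x$ is increasing, and its limit at $x=0$ yields $J(x)\ge\ln(3\Lambda^2/8x)$.

The three ranges in which $I(s)>0$ in the RP scheme follow from these formulas. For $0\le s\le4x_v$, the monotonicity of $J$ gives $I(s)\ge I(0)=b>0$.

Next, $J(-y\Lambda^2)>0$ for $0<y\le\frac15$. Indeed, on this interval $(1-y)^3(3-y)$ decreases and $y(2-y)^3$ increases, and at $y=\frac15$ the former is still the larger. Thus $I(s)>0$ if $B\ge0$ and $s\le4x_v+\frac45\Lambda^2$.

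In the renormalized limit,

$$I(s)=b-\kappa\int_0^1d\alpha\,\ln\Big|1-\alpha(1-\alpha)\frac s{x_v}\Big| ,$$

and the logarithm is nonpositive for $0\le s\le8x_v$.

In matter at $T=0$ one has

$$2W_q''(x)=\kappa J(x)-2\kappa\,\theta(\mu^2-x)\,{\rm arcosh}\frac{|\mu|}{\sqrt x}.\tag{A3}$$

This is positive for $x\ge\mu^2$. For $x<\mu^2$ it is at least $\kappa\ln(3\Lambda^2/32\mu^2)$, by the bound on $J$ and ${\rm arcosh}\,y\le\ln2y$. In both cases it is at least $-\kappa\ln(1+32\mu^2/3\Lambda^2)$.

The potential at $T>0$ is the average of the $T=0$ potential over $\mu'$ with the weight $[4T\cosh^2((\mu'-\mu)/2T)]^{-1}$, whose second moment is $\mu^2+\pi^2T^2/3$. Concavity of the logarithm then gives, for all $x\ge0$,

$$2W_q''(x)\ge-\kappa\ln\Big(1+\frac{32(\mu^2+\pi^2T^2/3)}{3\Lambda^2}\Big).\tag{A4}$$

## REFERENCES

[1] M. Buballa and S. Carignano, Prog. Part. Nucl. Phys. **81**, 39 (2015), arXiv:1406.1367.

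[2] S. Carignano, M. Buballa and W. Elkamhawy, Phys. Rev. D **94**, 034023 (2016), arXiv:1606.08859.

[3] S. Carignano, M. Buballa and B.-J. Schaefer, Phys. Rev. D **90**, 014033 (2014), arXiv:1404.0057.

[4] D. Nickel, Phys. Rev. Lett. **103**, 072301 (2009), arXiv:0902.1778.

[5] M. Buballa and S. Carignano, Phys. Lett. B **791**, 361 (2019), arXiv:1809.10066.

[6] M. Buballa, S. Carignano and L. Kurth, Eur. Phys. J. Spec. Top. **229**, 3371 (2020), arXiv:2006.02133.

[7] P. Adhikari, J. O. Andersen and P. Kneschke, Phys. Rev. D **96**, 016013 (2017), arXiv:1702.01324.

[8] F. Rennecke and S. Yin, Phys. Rev. D **113**, 074015 (2026), arXiv:2510.06712.

[9] D. Nickel, Phys. Rev. D **80**, 074025 (2009), arXiv:0906.5295.

[10] L. Pannullo, M. Wagner and M. Winstel, Phys. Rev. D **110**, 076006 (2024), arXiv:2406.11312.

[11] A. G. da Silva, R. L. S. Farias, T. Motta and W. R. Tavares, arXiv:2608.25857.

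[12] D. V. Vassilevich, Phys. Rep. **388**, 279 (2003).

[13] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **12**, 2443 (1975).

[14] J. Feinberg and A. Zee, Phys. Lett. B **411**, 134 (1997).
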